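\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mo}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\GL}{GL}
\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\sEnd}{\underline{\End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Euler characteristics and the Auslander--Reiten conjecture]{Gorenstein projective modules, Euler characteristics, and the Auslander--Reiten conjecture}
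\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Auslander--Reiten conjecture for reduced Gorenstein rings whose singularities in codimension one are quasi-homogeneous. This covers every Gorenstein affine semigroup ring. In particular, it covers the Gorenstein numerical semigroup rings, for which the Huneke--Wiegand conjecture is now known to fail. The proof rests on a linear recurrence for the Euler characteristics of graded Tate cohomology. The same recurrence gives a substitute for the Huneke--Wiegand conjecture: over a graded Gorenstein domain of dimension one, a nonfree graded torsion-free module has a self-extension in an odd degree below an explicit bound. Finally, we prove the Auslander--Reiten conjecture for ideals over arbitrary numerical semigroup rings.
\end{abstract}

\maketitle

\section{Introduction}

Vanishing of $\Ext$ is the basic tool for recognizing projective and Gorenstein projective modules. For a Cohen--Macaulay local ring $R$, S.~Dey, J.~Liu, and X.-S.~Lu \cite{DLL} showed that the category $\Gproj(R)$ of finitely generated Gorenstein projective modules is the left half of a hereditary cotorsion pair. A module lying in both halves of this pair is projective. It is much harder to decide whether a Gorenstein projective module is projective when it is only known to be orthogonal to itself. This is a case of a conjecture of M.~Auslander and I.~Reiten \cite{AR}, whose commutative form is due to M.~Auslander, S.~Ding, and \O.~Solberg \cite{ADS}. It predicts that every commutative noetherian ring $R$ satisfies the following condition.
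\begin{itemize}
\item[(ARC)] A finitely generated $R$-module $M$ with $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$ is projective.
\end{itemize}

\vskip5pt

For Artin algebras the conjecture was recently disproved, by means of a Gorenstein projective module \cite{OpenAI}. The commutative conjecture remains open. It holds for complete intersections \cite{ADS}. It also holds for normal rings, by work of C.~Huneke and G.~J.~Leuschke \cite{HL}, T.~Araya \cite{Araya}, K.~Kimura, Y.~Otake, and R.~Takahashi \cite{KOT}, and K.~Kimura \cite{Kimura}. These results reduce the problem, for rings satisfying Serre's condition $(S_2)$, to local rings of dimension at most one.

\vskip5pt

For one-dimensional Gorenstein domains, the expected route was through a conjecture of C.~Huneke and R.~Wiegand \cite{HW}. It asserts that a torsion-free module $M$ with $\Ext^1_R(M,M)=0$ is free, and it implies (ARC) for Gorenstein domains; see \cite{CT}. This route is now closed, since S.~Pham \cite{Pham} found a counterexample over a Gorenstein numerical semigroup ring. Our first result shows that (ARC) nevertheless holds for all such rings. We call a one-dimensional local ring \emph{quasi-homogeneous} if its completion is that of a positively graded algebra over a field.

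\begin{theorem}\label{T1} (See \ref{main})
Let $R$ be a reduced commutative noetherian ring satisfying $(S_2)$. Assume that each localization of $R$ at a prime ideal of height one is either a complete intersection, or Gorenstein and quasi-homogeneous. Then $R$ satisfies {\rm (ARC)}.
\end{theorem}

The new content of Theorem~\ref{T1} is in dimension one, where no restriction is placed on the characteristic, the multiplicity, or the embedding dimension, and the module is not assumed to be graded. It follows that (ARC) holds for all Gorenstein affine semigroup rings and all Gorenstein subspace arrangements; see Corollary~\ref{toric}. It also holds for the Artinian reductions of reduced graded Gorenstein rings of dimension one; see Corollary~\ref{artinian}.

\vskip5pt

The second result shows what survives of the Huneke--Wiegand conjecture in the graded case. One needs only finitely many self-extension groups, all of odd degree.

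\begin{theorem}\label{T2} (See \ref{odd} and \ref{odd ideals})
Let $R$ be a positively graded Gorenstein domain of dimension one, and let $e$ be the least positive degree occurring in $R$. Let $M$ be a nonzero finitely generated graded torsion-free $R$-module, and set $\sigma(M)=\sup \h^1_\m(M)-\inf M$. If
\[
\Ext^i_R(M,M)=0\quad\text{for all odd integers $i$ with } 1\leq i\leq 2+\sigma(M)/e,
\]
then $M$ is free. If $R$ is a numerical semigroup ring with Frobenius number $g$ and $M$ is a monomial ideal, then $\sigma(M)\leq g$.
\end{theorem}

For ideals, the Gorenstein hypothesis can be removed from the one-dimensional case of Theorem~\ref{T1}. In particular, the next result applies to every numerical semigroup ring.

\begin{theorem}\label{T3} (See \ref{ideals})
Let $A$ be a quasi-homogeneous Cohen--Macaulay local ring, and let $I$ be an ideal containing a nonzerodivisor. Assume $\Ext^i_A(I,I)=0$ for all $i>0$. Then $I$ is semidualizing. If moreover $\Ext^i_A(I,A)=0$ for all $i>0$, then $I$ is principal.
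\end{theorem}

The idea behind Theorems~\ref{T1} and~\ref{T2} is short. In each internal degree, the Tate cohomology of a graded module has a well-defined Euler characteristic. These integers satisfy a linear recurrence, so they all vanish as soon as almost all of them do. In dimension one, Auslander--Reiten duality puts the entire Tate cohomology of a self-orthogonal module in cohomological degree zero, where nothing can cancel. Euler characteristics of graded $\Ext$ modules were studied by L.~L.~Avramov, R.-O.~Buchweitz, and J.~D.~Sally \cite{ABSally}, and Proposition~\ref{recurrence} is a Tate version of their formula. Hilbert series were applied to the graded Tachikawa conjecture by J.~Lyle, J.~Monta\~no, and K.~Sather-Wagstaff \cite{LMS}.

\vskip5pt

We do not settle the commutative conjecture in general. The method gives no contradiction for arbitrary Artinian rings, and it does not apply to curve singularities that are not quasi-homogeneous; see Remark~\ref{limits}.

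\vskip5pt

Section 2 fixes notation and states the results that we quote. In Section 3 we establish the recurrence and prove Theorem~\ref{T2}. In Section 4 we show that self-orthogonal modules can be graded, and deduce Theorem~\ref{T1}. Theorem~\ref{T3} is proved in Section 5.

\section{Preliminaries}

All rings are commutative and noetherian. Modules are finitely generated, except for localizations and local cohomology modules. We write $M^*=\Hom_R(M,R)$. A module $M$ is \emph{self-orthogonal} if $\Ext^i_R(M,M)=0$ for all $i>0$. It is \emph{generically free} if $M_\p$ is free for each minimal prime $\p$.

\begin{chunk}\label{graded}\textbf{Graded rings.}
A \emph{graded ring} is a finitely generated algebra $R=\bigoplus_{n\geq0}R_n$ over a field $k=R_0$. We write $\m=R_{>0}$, and $\widehat{(-)}$ for $\m$-adic completion. The least positive integer $n$ with $R_n\neq0$ is denoted by $e$.

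For a graded module $M$, we set $M(j)_n=M_{n+j}$. We write $\inf M$ and $\sup M$ for the infimum and the supremum of the degrees in which $M$ is nonzero, and $H_M(t)=\sum_n(\dim_kM_n)t^n$ for the Hilbert series. The minimal graded free resolution $F$ of $M$ satisfies
\[
\inf F_i\geq \inf M+ie .
\]

Assume that $R$ is Cohen--Macaulay of dimension one, and set $a(R)=\sup\h^1_\m(R)$. If $x$ is a homogeneous nonzerodivisor of degree $w>0$, then $\sup(R/xR)=a(R)+w$. If $R$ is Gorenstein, then its canonical module is $R(a(R))$. In that case graded local duality gives, for each nonzero graded maximal Cohen--Macaulay module $M$,
\[
\inf M^*=a(R)-\sup\h^1_\m(M).
\]
See \cite[Section 3.6]{BH}.
\end{chunk}

\begin{chunk}\label{qh}\textbf{Quasi-homogeneous local rings.}
A local ring $A$ is \emph{quasi-homogeneous} if its completion is isomorphic to $\widehat R$ for some graded ring $R$ of dimension one. Then $R$ is Cohen--Macaulay, or Gorenstein, if and only if $A$ is.

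For example, let $S=\bigoplus_{n\geq0}S_n$ be a noetherian ring such that $\p=S_{>0}$ is a prime ideal of height one. Let $K$ be the fraction field of $S_0$. Then $S_\p$ is the localization of the graded ring $S\otimes_{S_0}K$ at its homogeneous maximal ideal, so it is quasi-homogeneous.
\end{chunk}

\begin{chunk}\label{flat}\textbf{Flat base change.}
Let $A\to B$ be a flat local homomorphism. Each of the following properties holds for an $A$-module $M$ if and only if it holds for the $B$-module $M\otimes_AB$:
\begin{itemize}
\item being free, generically free, or generically free of rank one;
\item being self-orthogonal;
\item having no positive $\Ext$ into the ring;
\item having bijective homothety map $A\to\End_A(M)$.
\end{itemize}
For the generic conditions, note that the minimal primes of $A$ are exactly the contractions of those of $B$. Likewise, a graded module has one of these properties if and only if its completion does.
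\end{chunk}

\begin{chunk}\label{tate}\textbf{Gorenstein projective modules and Tate cohomology.}
Let $R$ be a Gorenstein ring. A module $M$ belongs to $\Gproj(R)$ if and only if it is maximal Cohen--Macaulay, if and only if $\Ext^i_R(M,R)=0$ for all $i>0$. For such a module, choose projective resolutions $F$ of $M$ and $G$ of $M^*$. Splicing $F$ with $G^*$ gives a totally acyclic complex $T$, with $T_i=F_i$ for $i\geq0$ and $T_{-i}=G_{i-1}^*$ for $i\geq1$. The \emph{Tate cohomology} modules are
\[
\tExt^i_R(M,N)=\h^i\Hom_R(T,N),\qquad i\in\Z .
\]
They agree with $\Ext^i_R(M,N)$ for $i\geq1$, and they vanish if $M$ or $N$ is projective. They commute with localization and have long exact sequences in $N$. The module $\tExt^0_R(M,M)$ is the stable endomorphism ring $\sEnd_R(M)$. Thus $M$ is projective if and only if its identity map is zero in $\tExt^0_R(M,M)$. In the graded case we take $F$ and $G$ to be minimal and graded, and then all these modules are graded. See \cite{Buchweitz}.
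\end{chunk}

\begin{chunk}\label{duality}\textbf{Auslander--Reiten duality.}
Let $A$ be a Gorenstein local ring of dimension $d$. Let $M$ be a maximal Cohen--Macaulay module that is locally free on the punctured spectrum. Then, for each $i\in\Z$, the modules
\[
\tExt^i_A(M,M)\quad\text{and}\quad\tExt^{d-1-i}_A(M,M)
\]
have finite length and are Matlis dual to each other; see \cite[Section 7.7]{Buchweitz}.
\end{chunk}

\begin{chunk}\label{known}\textbf{Known results on (ARC).}
We use the following three facts.
\begin{enumerate}
\item Every complete intersection local ring satisfies (ARC) \cite{ADS}.
\item Let $A$ be a complete local ring, and let $x$ be a nonzerodivisor in its maximal ideal. If $N$ is an $A/xA$-module with $\Ext^2_{A/xA}(N,N)=0$, then $N\cong M/xM$ for an $A$-module $M$ on which $x$ is a nonzerodivisor \cite{ADS}.
\item If $R$ satisfies $(S_2)$, and $R_\p$ satisfies (ARC) for each prime $\p$ of height at most one, then $R$ satisfies (ARC) \cite{Kimura}.
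\end{enumerate}
For Gorenstein rings, (3) is due to T.~Araya \cite{Araya}, and it follows at once from \ref{duality}. Indeed, suppose that $M$ satisfies the hypothesis of (ARC) and is not projective. Localize at a minimal point of its nonfree locus. This point has height $d\geq2$, so the nonzero module $\sEnd(M)$ is dual to $\Ext^{d-1}(M,M)=0$, which is absurd.
\end{chunk}

\section{Euler characteristics of Tate cohomology}

The main results of this section are Theorems~\ref{graded ARC} and~\ref{odd}. Throughout, $R$ is a graded Gorenstein ring of dimension one, and $x$ is a homogeneous nonzerodivisor of degree $w>0$. We fix a nonzero graded maximal Cohen--Macaulay module $M$ that is generically free.

\vskip5pt

The nonfree locus of $M$ is defined by a homogeneous ideal, so it is contained in $\{\m\}$. Hence $\tExt^i_R(M,N)$ has finite length for every graded module $N$. Moreover, \ref{duality} gives
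\begin{equation}\label{symmetry}
\dim_k\tExt^i_R(M,M)=\dim_k\tExt^{-i}_R(M,M)\qquad\text{for all } i\in\Z .
\end{equation}

\begin{lemma}\label{bounds}
Let $N$ be a graded $R$-module.
\begin{enumerate}
\item For $i\geq1$, one has $\inf\tExt^{-i}_R(M,N)\geq a(R)-\sup\h^1_\m(M)+\inf N+(i-1)e$.
\item If $N$ is maximal Cohen--Macaulay and $i\geq1$, then
\[
\sup\tExt^i_R(M,N)\leq\sup\h^1_\m(N)-\inf M-(i-1)e .
\]
\item For each $n\in\Z$, one has $\tExt^i_R(M,N)_n=0$ for all but finitely many $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $G$ be as in \ref{tate}.

\vskip5pt

(1) The module $\tExt^{-i}_R(M,N)$ is a subquotient of $\Hom_R(G_{i-1}^*,N)\cong G_{i-1}\otimes_RN$. By \ref{graded},
\[
\inf G_{i-1}\geq\inf M^*+(i-1)e=a(R)-\sup\h^1_\m(M)+(i-1)e .
\]

\vskip5pt

(2) There is an exact sequence $0\to N\to N_x\to\h^1_\m(N)\to0$. As $\Ext^i_R(M,N)$ has finite length, $\Ext^i_R(M,N_x)\cong\Ext^i_R(M,N)_x=0$. Hence $\Ext^i_R(M,N)$ is a quotient of $\Ext^{i-1}_R(M,\h^1_\m(N))$. The latter is a subquotient of $\Hom_R(F_{i-1},\h^1_\m(N))$, which vanishes in degrees above $\sup\h^1_\m(N)-\inf F_{i-1}$.

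\vskip5pt

(3) For negative $i$, use (1). For positive $i$, note that $N$ is an extension of a maximal Cohen--Macaulay module by a module $L$ of finite length. The former is covered by (2). For $L$, one has $\sup\Hom_R(F_i,L)\leq\sup L-\inf M-ie$.
\end{proof}

By Lemma~\ref{bounds}(3), for each graded module $N$ we may define
\[
\chi_n(N)=\sum_{i\in\Z}(-1)^i\dim_k\tExt^i_R(M,N)_n,\qquad
\chi(N)=\sum_{n\in\Z}\chi_n(N)t^n .
\]
The series $\chi(N)$ may be infinite in both directions. Such series form a module over $\Z[t,t^{-1}]$. This module has torsion, but its submodule $\Z[t,t^{-1}]$ does not.

\begin{proposition}\label{recurrence}
Let $N$ be a graded maximal Cohen--Macaulay $R$-module, and let $h(t)$ be the Hilbert series of $R/xR$.
\begin{enumerate}
\item One has $(1-t^w)\,h(t)\,\chi(N)=0$.
\item If $R$ is a domain, then $h(t)\,\chi(N)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
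In each internal degree, the long exact sequence of Tate cohomology has only finitely many nonzero terms. Thus $\chi$ is additive on short exact sequences of graded modules. It vanishes on free modules, and it satisfies $\chi(L(-j))=t^j\chi(L)$. Using a composition series, we obtain
\begin{equation}\label{finite length}
\chi(L)=H_L(t)\,\chi(k)\qquad\text{for each graded module $L$ of finite length.}
\end{equation}
The sequence $0\to N(-w)\xrightarrow{x}N\to N/xN\to0$ now gives
\begin{equation}\label{reduction}
(1-t^w)\,\chi(N)=H_{N/xN}(t)\,\chi(k).
\end{equation}
For $N=R$, the left side is zero. Therefore
\begin{equation}\label{annihilator}
h(t)\,\chi(k)=0 .
\end{equation}

(1) Multiply \eqref{reduction} by $h(t)$ and apply \eqref{annihilator}.

\vskip5pt

(2) Choose a maximal linearly independent set of homogeneous elements of $N$, and let $P$ be the free submodule it generates. Then $N/P$ is a graded torsion module, so it has finite length. By \eqref{finite length}, $\chi(N)=\chi(N/P)=H_{N/P}(t)\,\chi(k)$. Now apply \eqref{annihilator}.
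\end{proof}

\begin{theorem}\label{graded ARC}
Let $R$ be a graded Gorenstein ring of dimension one. Then every graded maximal Cohen--Macaulay $R$-module that is generically free and self-orthogonal is free.
\end{theorem}

\begin{proof}
Let $M\neq0$ be such a module. By \eqref{symmetry}, $\tExt^i_R(M,M)=0$ for all $i\neq0$. Hence $\chi(M)$ is the Hilbert series of $\sEnd_R(M)$, which is a Laurent polynomial. By Proposition~\ref{recurrence}(1), it is annihilated by a nonzero polynomial, so it is zero. Thus $\sEnd_R(M)=0$, and $M$ is free.
\end{proof}

Over a domain, the recurrence in Proposition~\ref{recurrence}(2) has nonnegative coefficients. This leads to a stronger statement.

\begin{theorem}\label{odd}
Let $R$ be a graded Gorenstein domain of dimension one, and let $M\neq0$ be a graded torsion-free module. Set $\sigma(M)=\sup\h^1_\m(M)-\inf M$. If $\Ext^i_R(M,M)=0$ for all odd $i$ with $1\leq i\leq2+\sigma(M)/e$, then $M$ is free.
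\end{theorem}

\begin{proof}
Write $\sigma=\sigma(M)$ and $s=a(R)+e$. Choose $0\neq x\in R_e$. By \ref{graded}, $h(t)=\sum_{j=0}^sh_jt^j$ with all $h_j\geq0$ and $h_s>0$.

\vskip5pt

Let $i$ be a positive odd integer. We claim that $\tExt^{i}_R(M,M)$ and $\tExt^{-i}_R(M,M)$ vanish in the internal degrees $0,1,\dots,s$. If $i\leq2+\sigma/e$, both modules are zero, by the hypothesis and \eqref{symmetry}. Otherwise $(i-1)e>\sigma+e$, and Lemma~\ref{bounds} gives
\begin{align*}
\sup\tExt^i_R(M,M)&\leq\sigma-(i-1)e<0,\\
\inf\tExt^{-i}_R(M,M)&\geq a(R)-\sigma+(i-1)e>s .
\end{align*}
This proves the claim.

\vskip5pt

It follows that $\chi_n(M)\geq\dim_k\sEnd_R(M)_n\geq0$ for $0\leq n\leq s$. Taking the coefficient of $t^s$ in Proposition~\ref{recurrence}(2), we get
\[
\sum_{j=0}^sh_j\,\chi_{s-j}(M)=0 .
\]
Every summand is nonnegative and $h_s>0$, so $\chi_0(M)=0$. Hence $\sEnd_R(M)_0=0$. This space contains the class of the identity map, and therefore $M$ is free.
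\end{proof}

\begin{corollary}\label{odd ideals}
Let $\Gamma$ be a symmetric numerical semigroup with multiplicity $e$ and Frobenius number $g$, and let $R=k[\Gamma]$. If $I$ is a nonprincipal monomial ideal of $R$, then $\Ext^i_R(I,I)\neq0$ for some positive odd integer $i\leq2+g/e$.
\end{corollary}

\begin{proof}
The ring $R\subseteq k[u]$ is Gorenstein because $\Gamma$ is symmetric. Let $n=\inf I$. Since $u^nR\subseteq I$, the ideal $I$ contains $u^j$ for all $j>n+g$. As $\h^1_\m(I)=k[u,u^{-1}]/I$, we get $\sigma(I)\leq g$. Now apply Theorem~\ref{odd}.
\end{proof}

\begin{remark}\label{limits}
(1) Pham's example \cite{Pham} shows that the bound in Corollary~\ref{odd ideals} cannot be replaced by $1$. On the other hand, Theorem~\ref{odd} confirms the Huneke--Wiegand conjecture for graded modules with $\sigma(M)<e$.

\vskip5pt

(2) The parity of the duality is essential. In dimension zero, \ref{duality} pairs $\tExt^0$ with $\tExt^{-1}$. These modules enter the Euler characteristic with opposite signs, so its vanishing gives no contradiction. The grading is essential too, as it is what makes $\chi(k)$ meaningful.
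\end{remark}

\section{Self-orthogonal modules over quasi-homogeneous rings}

We prove Theorem~\ref{T1} in this section; see Theorem~\ref{main}. To apply Theorem~\ref{graded ARC}, we have to put a grading on a self-orthogonal module. The principle that rigid modules are gradable is well known; see B.~Keller, D.~Murfet, and M.~Van den Bergh \cite{KMV} for characteristic zero. We give the version that we need, in every characteristic.

\begin{lemma}\label{gradable}
Let $B$ be a finite-dimensional graded ring over an algebraically closed field $k$. Then every $B$-module $N$ with $\Ext^1_B(N,N)=0$ admits a grading.
\end{lemma}

\begin{proof}
For $\lambda\in k^\times$, let $N^\lambda$ be the module obtained by letting each $b\in B_i$ act on $N$ as $\lambda^ib$. This defines a morphism from $k^\times$ to the variety of $B$-module structures on the vector space $N$. Since $\Ext^1_B(N,N)=0$, the $\GL(N)$-orbit of $N$ is open in this variety, by Voigt's lemma \cite{Gabriel}. Thus $\{\lambda\mid N^\lambda\cong N\}$ is an open subgroup of $k^\times$, and so it equals $k^\times$.

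\vskip5pt

Consequently, the linear algebraic group
\[
\mathbb G=\{(\gamma,\lambda)\in\GL(N)\times k^\times\mid \gamma b\gamma^{-1}=\lambda^ib\text{ on $N$ for all $i$ and all }b\in B_i\}
\]
maps onto $k^\times$. A maximal torus of $\mathbb G$ then maps onto $k^\times$ as well \cite[11.14]{Borel}. Hence there is a homomorphism $k^\times\to\mathbb G$ whose second component is $\lambda\mapsto\lambda^m$ for some $m>0$. Its weight spaces give a decomposition $N=\bigoplus_jN^j$ with $B_iN^j\subseteq N^{j+mi}$. The spaces $N_n=\bigoplus_{mn\leq j<m(n+1)}N^j$ form a grading of $N$.
\end{proof}

The next lemma is the graded form of \ref{known}(2), and the proof follows the method of \cite{ADS}.

\begin{lemma}\label{lifting}
Let $R$ be a graded ring, $x$ a homogeneous nonzerodivisor of degree $w>0$, and $B=R/xR$. Let $N$ be a graded $B$-module with $\Ext^2_B(N,N)=0$. Then $N\cong L/xL$ for a graded $R$-module $L$ on which $x$ is a nonzerodivisor.
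\end{lemma}

\begin{proof}
Let $(F,d)$ be the minimal graded free resolution of $N$. Lift each $F_i$ to a graded free $R$-module $P_i$. We construct degree-preserving lifts $\delta_n$ of $d$ with $\delta_n^2\equiv0$ modulo $x^n$. Any degree-preserving lift serves as $\delta_1$.

\vskip5pt

Given $\delta_n$, write $\delta_n^2=x^nu$, where $u$ has internal degree $-nw$. The map $u$ commutes with $\delta_n$, because $x$ is a nonzerodivisor. So its reduction modulo $x$ is a chain map, which represents an element of $\Ext^2_B(N,N)=0$. Thus there are maps $v\colon P_i\to P_{i-1}$ of internal degree $-nw$ such that $u\equiv\delta_nv+v\delta_n$ modulo $x$. Then $\delta_{n+1}=\delta_n-x^nv$ has the required property.

\vskip5pt

For fixed $i$, the module $\Hom_R(P_i,P_{i-1})$ vanishes in all sufficiently negative degrees. Hence the maps $\delta_n$ stabilize on each $P_i$. Their limit makes $P$ into a complex with $P/xP=F$. Consider the homology sequence of $0\to P(-w)\xrightarrow{x}P\to F\to0$. Since $\h_1(F)=0$, the element $x$ is a nonzerodivisor on $L=\h_0(P)$, and $L/xL\cong\h_0(F)=N$.
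\end{proof}

\begin{proposition}\label{graded model}
Let $A$ be a quasi-homogeneous Cohen--Macaulay local ring, and let $M$ be a self-orthogonal maximal Cohen--Macaulay $A$-module. Then there exist a graded Cohen--Macaulay ring $R$ of dimension one, a flat local homomorphism $A\to\widehat R$, and a graded maximal Cohen--Macaulay $R$-module $L$ such that
\[
M\otimes_A\widehat R\cong\widehat L .
\]
If $A$ is Gorenstein, then so is $R$.
\end{proposition}

\begin{proof}
Write the completion of $A$ as $\widehat S$, where $S$ is a graded ring over $k$. Let $R=S\otimes_k\overline k$, where $\overline k$ is an algebraic closure of $k$. Then $A\to\widehat R$ is flat and local, and its closed fiber is a field. So $R$ is Cohen--Macaulay of dimension one, and it is Gorenstein if $A$ is. The module $M'=M\otimes_A\widehat R$ is maximal Cohen--Macaulay and self-orthogonal.

\vskip5pt

Choose a homogeneous nonzerodivisor $x\in\m$. Set $B=R/xR=\widehat R/x\widehat R$ and $N=M'/xM'$. From the sequence $0\to M'\xrightarrow{x}M'\to N\to0$ we get
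\[
\Ext^i_B(N,N)\cong\Ext^i_{\widehat R}(M',N)=0\qquad\text{for all } i>0 .
\]
By Lemmas~\ref{gradable} and~\ref{lifting}, $N\cong L/xL$ for a graded maximal Cohen--Macaulay $R$-module $L$.

\vskip5pt

Since $\Ext^1_{\widehat R}(\widehat L,N)\cong\Ext^1_B(N,N)=0$, multiplication by $x$ is surjective on $\Ext^1_{\widehat R}(\widehat L,M')$. This module therefore vanishes, by Nakayama's lemma. Hence the surjection $\widehat L\to N$ lifts to a map $f\colon\widehat L\to M'$ that is bijective modulo $x$. By Nakayama's lemma, $f$ is surjective. As $x$ is a nonzerodivisor on $M'$, the kernel $K$ of $f$ satisfies $K/xK=0$. Thus $f$ is an isomorphism.
\end{proof}

\begin{theorem}\label{dimension one}
Let $A$ be a quasi-homogeneous Gorenstein local ring. If $M$ is a generically free $A$-module with $\Ext^i_A(M,M\oplus A)=0$ for all $i>0$, then $M$ is free.
\end{theorem}

\begin{proof}
By \ref{tate}, $M$ is maximal Cohen--Macaulay. Choose $R$ and $L$ as in Proposition~\ref{graded model}. By \ref{flat}, $L$ is generically free and self-orthogonal. So $L$ is free, by Theorem~\ref{graded ARC}. Applying \ref{flat} again, we conclude that $M$ is free.
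\end{proof}

\begin{theorem}\label{main}
Let $R$ be a ring satisfying $(S_2)$ whose localizations at minimal primes are complete intersections; the latter holds if $R$ is reduced. Assume that each localization of $R$ at a prime of height one is either a complete intersection, or Gorenstein and quasi-homogeneous. Then $R$ satisfies {\rm (ARC)}.
\end{theorem}

\begin{proof}
By \ref{known}(3), it suffices to check (ARC) for $A=R_\p$, where $\p$ has height at most one. If $A$ is a complete intersection, use \ref{known}(1). Otherwise $A$ is Gorenstein and quasi-homogeneous. Let $M$ be an $A$-module with $\Ext^i_A(M,M\oplus A)=0$ for all $i>0$. Applying \ref{known}(1) at the minimal primes of $A$ shows that $M$ is generically free. Hence $M$ is free, by Theorem~\ref{dimension one}.
\end{proof}

\begin{corollary}\label{toric}
Let $R$ be an affine semigroup ring, or the coordinate ring of a finite union of linear subspaces, over a field. If $R$ satisfies $(S_2)$ and is Gorenstein in codimension one, then $R$ satisfies {\rm (ARC)}. In particular, this holds if $R$ is Gorenstein.
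\end{corollary}

\begin{proof}
The ring $R$ is reduced. By Theorem~\ref{main}, it is enough to show that $R_\p$ is regular or quasi-homogeneous for each prime $\p$ of height one.

\vskip5pt

First let $R=k[\Gamma]$. If $\p$ contains no monomial, then $R_\p$ is a localization of a Laurent polynomial ring, so it is regular. Otherwise $\p$ is minimal over a monomial, and hence it is the monomial prime associated with a face of the cone spanned by $\Gamma$. Choose an integral linear form that is nonnegative on this cone and vanishes there exactly on that face. It defines a grading of $R$ with $R_{>0}=\p$, and \ref{qh} applies.

\vskip5pt

Next let $R$ be the coordinate ring of an irredundant union of linear subspaces. If the zero set $W$ of $\p$ lies in only one of them, then $R_\p$ is regular. Otherwise $W$ is the intersection of two of them, because $\p$ has height one. So $W$ is a linear subspace. Discarding the subspaces that do not contain $W$ does not change $R_\p$. Give degree one to the linear forms vanishing on $W$, and degree zero to a complementary set of coordinates. The remaining subspaces are defined by forms of degree one, and \ref{qh} applies again.
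\end{proof}

\begin{corollary}\label{artinian}
Let $R$ be a reduced graded Gorenstein ring of dimension one, and let $x$ be a nonzerodivisor in the maximal ideal of $\widehat R$. Then the Artinian Gorenstein ring $B=\widehat R/x\widehat R$ satisfies {\rm (ARC)}.
\end{corollary}

\begin{proof}
Let $N$ be a self-orthogonal $B$-module. By \ref{known}(2), $N\cong M/xM$ for a maximal Cohen--Macaulay $\widehat R$-module $M$. For $i>0$ one has $\Ext^i_{\widehat R}(M,N)\cong\Ext^i_B(N,N)=0$. So $M$ is self-orthogonal, by Nakayama's lemma. The ring $\widehat R$ is reduced, as $R$ is reduced and excellent. Thus $M$ is generically free. By Theorem~\ref{dimension one}, $M$ is free, and hence so is $N$.
\end{proof}

In the language of \cite{DLL}, Theorem~\ref{main} determines the kernel of every hereditary cotorsion pair lying below the Gorenstein projective one.

\begin{corollary}
Let $R$ be as in Theorem~\ref{main}. If $(\mathcal X,\mathcal Y)$ is a hereditary cotorsion pair in $\mo(R)$ with $\mathcal X\subseteq\Gproj(R)$, then $\mathcal X\cap\mathcal Y=\proj(R)$.
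\end{corollary}

\begin{proof}
Projective modules belong to $\mathcal X$. They also belong to $\mathcal Y$, since $\mathcal X\subseteq\Gproj(R)$. Conversely, a module in $\mathcal X\cap\mathcal Y$ is Gorenstein projective and self-orthogonal. So it is projective, by Theorem~\ref{main}.
\end{proof}

\section{Ideals over Cohen--Macaulay rings}

Without the Gorenstein hypothesis, the symmetry \eqref{symmetry} is not available. For modules of rank one, it can be replaced by an expansion of Hilbert series at $t=1$. We use the following formula of L.~L.~Avramov, R.-O.~Buchweitz, and J.~D.~Sally \cite{ABSally}, and include a short proof of the case that we need.

\begin{lemma}\label{ABS}
Let $R$ be a graded Cohen--Macaulay ring of dimension one. If $L$ is a self-orthogonal graded maximal Cohen--Macaulay module, then, as rational functions,
\[
H_{\End_R(L)}(t)=\frac{H_L(t^{-1})\,H_L(t)}{H_R(t^{-1})} .
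\]
\end{lemma}

\begin{proof}
Let $x$ be a homogeneous nonzerodivisor of degree $w>0$, and let $F$ be the minimal graded free resolution of $L$. Write $F_i=\bigoplus_jR(-j)^{\beta_{ij}}$. The Laurent series $p(t)=\sum_{i,j}(-1)^i\beta_{ij}t^j$ is the expansion of $H_L(t)/H_R(t)$ at $t=0$.

The complex $\Hom_R(F,L/xL)$ is finite-dimensional in each internal degree. Its cohomology is $\End_R(L)/x\End_R(L)$, concentrated in cohomological degree zero. Comparing Euler characteristics in $\Z((t^{-1}))$ gives
\[
(1-t^w)H_{\End_R(L)}(t)=p(t^{-1})\,H_{L/xL}(t)=p(t^{-1})(1-t^w)H_L(t).
\]
Dividing by $1-t^w$ proves the formula.
\end{proof}

Recall that a module $I$ over $A$ is \emph{semidualizing} if it is self-orthogonal and the homothety map $A\to\End_A(I)$ is bijective. The last step of the next proof adapts an argument used for canonical modules in \cite{ABSega} and \cite{HH}.

\begin{theorem}\label{ideals}
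Let $A$ be a quasi-homogeneous Cohen--Macaulay local ring, and let $I$ be a self-orthogonal ideal containing a nonzerodivisor.
\begin{enumerate}
\item The ideal $I$ is semidualizing.
\item If $\Ext^i_A(I,A)=0$ for all $i>0$, then $I$ is principal.
\end{enumerate}
\end{theorem}

\begin{proof}
The module $I$ is maximal Cohen--Macaulay and generically free of rank one. Choose $R$ and $L$ as in Proposition~\ref{graded model}. By \ref{flat}, $L$ is self-orthogonal and generically free of rank one, and it suffices to prove the corresponding assertions for $L$.

\vskip5pt

(1) The homothety map $R\to\End_R(L)$ is bijective at the minimal primes. Since $R$ is Cohen--Macaulay of dimension one, this map is injective, and its cokernel $C$ has finite length. The series $H_L$ and $H_R$ have simple poles at $t=1$. Their residues agree, because $L$ has rank one. Hence $f=H_L/H_R$ is regular at $t=1$, and $f(1)=1$. By Lemma~\ref{ABS},
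\[
H_C(t)=\bigl(f(t)f(t^{-1})-1\bigr)H_R(t).
\]
The first factor vanishes at $t=1$, and so does its derivative $f'(t)f(t^{-1})-t^{-2}f(t)f'(t^{-1})$. As $H_R$ has only a simple pole there, $\dim_kC=H_C(1)=0$. Thus $L$ is semidualizing.

\vskip5pt

(2) Let $\omega$ be the graded canonical module of $R$, and set $(-)^\dagger=\Hom_R(-,\omega)$. Since $\omega$ has finite injective dimension, for each maximal Cohen--Macaulay module $N$ there is an isomorphism
\[
L\otimes^{\mathsf L}_RN^\dagger\simeq\RHom_R(\RHom_R(L,N),\omega).
\]
Taking $N=L$ and using (1), we get $L\otimes_RL^\dagger\cong\omega$. Taking $N=R$ and using the hypothesis, we get $L\otimes_R\omega\cong(L^*)^\dagger$. Therefore
\[
X=L\otimes_RL\otimes_RL^\dagger\cong(L^*)^\dagger
\]
is maximal Cohen--Macaulay.

\vskip5pt

Let $\tau$ be the automorphism of $X$ that exchanges the first two factors. It is the identity at each minimal prime, because $L$ is generically free of rank one. So the image of $\tau-1$ is a submodule of $X$ of finite length, and hence $\tau=1$. Now reduce modulo $\m$. Since $L^\dagger\neq0$, the exchange of factors is the identity on $(L/\m L)\otimes_k(L/\m L)$. This forces $\dim_kL/\m L=1$. Thus $L$ is cyclic, and it is faithful by (1). Consequently $L$ is free of rank one, and $I$ is principal.
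\end{proof}

\end{document}
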